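# Leader election by records: a short proof by coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the leader-election procedure of Alsmeyer, Kabluchko and Marynych, the players draw iid continuous random numbers in every round, and only the record holders stay. These authors proved that the number of rounds needed for $M$ players is tight around $\log^*M$ and converges in distribution along tetrations, but not along the full sequence. We give a short, elementary proof of this result, including all the properties of the limit process stated there. It rests on the observation that two games of nearly equal relative size become identical after a single round, with high probability. The argument also gives a total variation bound, the convergence of the normalized labels of the survivors, and the limit theorem for the number of collisions in the Poisson–Dirichlet coalescent.

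## 1 Introduction

The following procedure was introduced in [1] to study the Poisson–Dirichlet coalescent (see Section 3). Players $1,2,3,\ldots$ draw iid numbers from a continuous law. A player stays if his number exceeds those of all players before him. The survivors are renumbered in their original order and play again with fresh numbers.

By Rényi's theorem [7], the survival indicators $\xi_1,\xi_2,\ldots$ of one round are independent with $\mathbb P\{\xi_i=1\}=1/i$. Put
$$K(M):=\xi_1+\ldots+\xi_M,\qquad \nu(j):=\min\{M:K(M)\ge j\}.$$
Let $K^{(k)}$, $k\in\mathbb Z$, be independent copies of the random map $K$, where $K^{(k)}$ describes round $k$. Rounds with $k\le0$ are needed only in the proofs. The quantities of interest are:

- $N_M^{(n)}:=K^{(n)}\circ\ldots\circ K^{(1)}(M)$, the number of survivors among $1,\ldots,M$ after $n$ rounds, with $N_M^{(0)}:=M$;
- $S_j^{(n)}:=\min\{M:N_M^{(n)}\ge j\}$, the original label of the $j$-th survivor;
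- $T(M):=\min\{n\in\mathbb N:N_M^{(n)}=1\}$, the duration of the election;
- $T_0(M):=\#\{n\in\mathbb N:N_M^{(n)}<N_M^{(n-1)}\}$, the number of *conclusive* rounds, those in which somebody leaves.

Each round ends the election with probability at least $1/M$, so $T_0(M)\le T(M)<\infty$ a.s.

The proof in [1], the only earlier one we know of, begins with the labels. It shows that normalized backward iterates of $\nu$ converge, using moment bounds for record times. It then excludes atoms of the limit by means of a central limit theorem, builds a two-sided stationary version, and passes to $T$ by duality. A further truncation argument handles $T_0$.

We need none of these steps. For $a\le b$, the largest of $b$ numbers is among the first $a$ with probability $a/b$, and in that case $K(a)=K(b)$. One round reduces $e^{x-1}$ players to $x+O(\sqrt x)$. One more round therefore makes this game *identical* to a game started one round later with $x$ players, except with probability $O(x^{-1/2})$. These errors are summable along a tower of exponentials, and the limit theorem follows.

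Several ideas have precedents. Janson, Lavault and Louchard [4] sum errors along the orbit of a deterministic map, in Wasserstein distance, for elections in which a roughly fixed fraction of the players survives. Van de Brug, Kager and Meester [2] make coupled elimination processes collide in their study of group Russian roulette. Starting ever earlier while reusing the same random maps is coupling from the past, due to Propp and Wilson [6]. It is related to the backward iteration in [1], and Grübel and Hagemann [3] use negative starting times for the coin-tossing election. From [1] we take the normalizations, the link with the coalescent, the monotonicity of $T_0$, and the halving bound for the upper tail of $T$. No result of [1] is assumed.

## 2 Main results

We write $[x]$ for the integer part of $x$ and $d_{TV}$ for the total variation distance between laws. Throughout, **$\tau$ stands for either $T$ or $T_0$**, and $\tau^*$ for $T^*$ or $T_0^*$ accordingly.

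### 2.1 The number of rounds

Let $E_n$ and $L_n$, $n\in\mathbb N_0$, be the $n$-fold iterates of
$$E_1(x):=e^{x-1}\quad\text{and}\quad L_1(x):=1+\log x.$$
They are mutually inverse increasing bijections of $[1,\infty)$. Let $\widetilde E_n$ be the $n$-fold iterate of $\exp$. Then $\log^*M$ is the integer $n$ with $\widetilde E_n(0)\le M<\widetilde E_n(1)$.

**Theorem 2.1.** *The sequence $(\tau(M)-\log^*M)_{M\in\mathbb N}$ is bounded in $L^r$ for all $r>0$, hence tight. It has no limit in distribution.*

The next theorem describes the subsequential limits.

**Theorem 2.2.** *There is an integer-valued process $(\tau^*(\rho))_{\rho>1}$ with nondecreasing càdlàg paths and the following properties.*

*(a) For all $n\in\mathbb N_0$ and $\rho_1,\ldots,\rho_m>1$,*
$$d_{TV}\Big(\big(\tau([E_n(\rho_i)])-n\big)_{i\le m},\ \big(\tau^*(\rho_i)\big)_{i\le m}\Big)\le\sum_{i=1}^m\frac{28}{\sqrt{E_n(\rho_i)}}.$$
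*In particular, as $n\to\infty$,*
$$\big(\tau([E_n(\rho)])-n\big)_{\rho>1}\ \xrightarrow{f.d.d.}\ (\tau^*(\rho))_{\rho>1}.$$

*(b) The process is stochastically continuous, and*
$$(\tau^*(e^{\rho-1}))_{\rho>1}\ \overset{f.d.d.}{=}\ (\tau^*(\rho)+1)_{\rho>1}.$$

*(c) The laws of $\tau^*(\rho)$, $\rho>1$, are nondegenerate and pairwise distinct. Moreover, $\mathbb P\{T^*(\rho)=k\}>0$ for all $\rho>1$ and $k\in\mathbb Z$.*

For $\tau=T$, these are Theorems 2.1 and 2.2 of [1], with the total variation bound added. For $\tau=T_0$, they include the convergence in Theorem 2.21 of [1]. We use the numbering of the arXiv version.

### 2.2 The labels of the survivors

The same coupling gives Theorem 2.8 of [1].

**Theorem 2.3.** *There are finite random variables $1=S_1^*\le S_2^*\le\ldots$ such that*
$$\big(L_n(S_j^{(n)})\big)_{j\in\mathbb N}\ \xrightarrow{f.d.d.}\ (S_j^*)_{j\in\mathbb N}\quad\text{as }n\to\infty.$$
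*If $\nu$ is independent of them, then $(S_j^*)_{j\in\mathbb N}\overset d=\big(L_1(S^*_{\nu(j)})\big)_{j\in\mathbb N}$.*

The further properties of $(S_j^*)$ established in [1], such as its central limit theorem, are neither used nor reproved here.

## 3 The Poisson–Dirichlet coalescent

Let $X_1(M)$ be the number of collisions in the Poisson–Dirichlet coalescent [8] with parameter $1$ and $M$ initial blocks, where simultaneous mergers count as one collision. We use one fact about this process [5, p. 2170]. The numbers of blocks after successive collisions form a Markov chain that moves from $M\ge2$ to $k$ with probability
$$\frac{c(M,k)}{M!-1},\qquad 1\le k<M,\tag{1}$$
where $c(M,k)$ is the unsigned Stirling number of the first kind. Thus $X_1(M)$ is the number of steps this chain takes to reach $1$.

By Lemma 5.1(c) in the Appendix,
$$f(z):=\lim_{n\to\infty}L_n(\widetilde E_n(z))$$
defines a strictly increasing map $f:\mathbb R\to(1,\infty)$. The following result comprises Theorems 3.1 and 3.2 of [1].

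**Theorem 3.1.** *The sequence $(X_1(M)-\log^*M)_{M\in\mathbb N}$ is bounded in $L^r$ for all $r>0$ and has no limit in distribution. For every $z\in\mathbb R$,*
$$X_1([\widetilde E_n(z)])-n\ \xrightarrow{d}\ T_0^*(f(z))\quad\text{as }n\to\infty.$$
*The limits are integer-valued and nondegenerate, and their laws are pairwise distinct.*

## 4 The proofs ...

Independence of the $\xi_i$ gives, for integers $1\le a\le b$,
$$\mathbb P\{K(a)=K(b)\}=\prod_{i=a+1}^b\Big(1-\frac1i\Big)=\frac ab,\qquad \mathbb P\{K(a)=a\}=\frac1{a!}\le\frac1a,\tag{2}$$
$$\log(a+1)\le\mathbb EK(a)\le1+\log a,\qquad \operatorname{Var}K(a)\le\mathbb EK(a).\tag{3}$$
These are all the estimates on records that we need.

### 4.1 ... of two coupling lemmas

**Lemma 4.1.** *Let $x\ge1$, $a:=[e^{x-1}]$ and $b:=[x]$. Let $K'$ be an independent copy of $K$, and put $A:=K(a)$. Then, with probability at least $1-14/\sqrt x$,*
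$$K'(A)=K'(b),\qquad K'(A)<A,\qquad K'(b)<b,\qquad A<a.\tag{4}$$

*Proof.* By (3), $\mathbb EA$ lies in $[x-1,x]$, as does $b$, and $\operatorname{Var}A\le x$. Hence $\mathbb E|A-b|\le\sqrt x+1$.

Given $A$, (2) shows that one of the first three relations in (4) fails with probability at most
$$\frac{|A-b|}{b}+\frac1A+\frac1b\ \le\ \frac{2|A-b|+2}{b},$$
where we used $b\le A(1+|A-b|)$. The last relation fails with probability at most $1/a\le1/b$. Since $b\ge x/2$, the total is at most $(2\sqrt x+5)/b\le14/\sqrt x$. ∎

For $n\in\mathbb N_0$ and $\rho>1$, let *game $(n,\rho)$* start at time $-n$ with $[E_n(\rho)]$ players. Its size at time $k$ is given by
$$Y^{[n]}_{-n}(\rho):=[E_n(\rho)],\qquad Y^{[n]}_k(\rho):=K^{(k)}\big(Y^{[n]}_{k-1}(\rho)\big)\quad\text{for }k>-n.$$
All games use the same rounds, so two games that have the same size at some time agree from then on. Put
$$T^{[n]}(\rho):=\min\{k>-n:Y_k^{[n]}(\rho)=1\},$$
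$$T_0^{[n]}(\rho):=-n+\#\{k>-n:Y_k^{[n]}(\rho)<Y_{k-1}^{[n]}(\rho)\}.$$
Shifting the indices of the rounds shows that, for each fixed $n$,
$$\big(\tau^{[n]}(\rho)\big)_{\rho>1}\ \overset{f.d.d.}{=}\ \big(\tau([E_n(\rho)])-n\big)_{\rho>1}.\tag{5}$$
Both $Y_k^{[n]}(\rho)$ and $\tau^{[n]}(\rho)$ are nondecreasing in $\rho$. Indeed, $K$ is nondecreasing, and $K(a)<a$ implies $K(b)<b$ for all $b\ge a$.

**Lemma 4.2.** *For $n\in\mathbb N_0$ and $\rho>1$ there is an event $C_n(\rho)$, determined by the rounds $k\le1-n$, such that*
$$\mathbb P(C_n(\rho))\ge1-\frac{28}{\sqrt{E_n(\rho)}}.$$
*On this event the first round of game $(n,\rho)$ is conclusive, and for all $m\ge n$ and $k>-n$,*
$$Y_k^{[m]}(\rho)=Y_k^{[n]}(\rho)\quad\text{and}\quad\tau^{[m]}(\rho)=\tau^{[n]}(\rho).$$

*Proof.* Let $G_m$ be the event (4) with $x=E_m(\rho)$, $K=K^{(-m)}$ and $K'=K^{(1-m)}$. On $G_m$, games $(m,\rho)$ and $(m+1,\rho)$ agree from time $1-m$ on, and all their rounds up to and including round $1-m$ are conclusive.

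In particular, neither game has ended before time $1-m$, so $T^{[m+1]}(\rho)=T^{[m]}(\rho)$. Also $T_0^{[m+1]}(\rho)=T_0^{[m]}(\rho)$, because the one additional conclusive round offsets the earlier start.

Put $C_n(\rho):=\bigcap_{m\ge n}G_m$. Only the probability bound remains to be checked, and it is trivial if $E_n(\rho)<4$. Since $e^{x-1}\ge4x$ for $x\ge4$, in the other case Lemma 4.1 gives
$$\mathbb P(C_n(\rho)^c)\le\sum_{m\ge n}\frac{14}{\sqrt{E_m(\rho)}}\le\frac{14}{\sqrt{E_n(\rho)}}\sum_{i\ge0}2^{-i}=\frac{28}{\sqrt{E_n(\rho)}}.\qquad∎$$

### 4.2 ... of Theorem 2.2

Define $\tau^*(\rho):=\limsup_{m\to\infty}\tau^{[m]}(\rho)$. By Lemma 4.2,
$$\tau^*(\rho)=\tau^{[n]}(\rho)\quad\text{on }C_n(\rho).\tag{6}$$

**Step 1: convergence.** Since $E_n(\rho)\to\infty$ by Lemma 5.1(a), we have $\mathbb P(C_n(\rho))\to1$. So $\tau^*(\rho)$ is a.s. an integer. Part (a) follows from (5), (6) and a union bound. The fixed-point equation in (b) follows by letting $n\to\infty$ in
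$$\tau([E_n(e^{\rho-1})])-n=\big(\tau([E_{n+1}(\rho)])-(n+1)\big)+1.$$

**Step 2: regularity.** Fix $\rho$ and $n$. If $\rho'$ is close enough to $\rho$, the initial sizes of games $(n,\rho)$ and $(n,\rho')$ differ by at most one. By (2), the two games then agree after their first round, except with probability at most $1/[E_n(\rho)]$. If they do, and $C_n(\rho)\cap C_n(\rho')$ occurs, then both first rounds are conclusive and (6) gives $\tau^*(\rho')=\tau^*(\rho)$. Hence
$$\limsup_{\rho'\to\rho}\mathbb P\{\tau^*(\rho')\ne\tau^*(\rho)\}\le\frac1{[E_n(\rho)]}+\frac{56}{\sqrt{E_n(\rho)}}.$$
Letting $n\to\infty$ proves stochastic continuity.

The paths of $\tau^*$ are nondecreasing. They are a.s. finite at all rationals, hence everywhere on $(1,\infty)$. By stochastic continuity, $\rho\mapsto\tau^*(\rho+)$ is a modification of $\tau^*$. It has nondecreasing càdlàg paths, and we take it as the process in the theorem.

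**Step 3: the marginal laws.** Fix $1<\rho_1<\rho_2$, and put $U_i:=Y^{[n]}_{1-n}(\rho_i)$ for $i=1,2$. Consider the event
$$D_n:=C_n(\rho_1)\cap C_n(\rho_2)\cap\{1<U_1<U_2\}.$$
By (2) and Lemma 5.1(a),
$$\mathbb P\{U_1=1\}=\frac1{[E_n(\rho_1)]}\to0,\qquad\mathbb P\{U_1=U_2\}=\frac{[E_n(\rho_1)]}{[E_n(\rho_2)]}\to0.$$
Thus $\mathbb P(D_n)\to1$. Given $k\in\mathbb Z$, choose $n$ with $1-n<k$ and $\mathbb P(D_n)>0$.

Condition on the rounds up to time $1-n$, which determine $D_n$, $U_1$ and $U_2$, and suppose that $D_n$ occurs. Each of the following two continuations has positive conditional probability.

(i) All $U_1$ players of game $(n,\rho_1)$ stay until time $k-1$, and only the first survives round $k$. Then $T^*(\rho_1)=k$ by (6). As $k$ was arbitrary, $T^*(\rho_1)$ takes every integer value with positive probability. Consequently $T_0^*(\rho_1)\le T^*(\rho_1)$ is not bounded below, so it too is nondegenerate.

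(ii) Among the players $1,\ldots,U_2$, exactly the first and the last survive round $2-n$. Then game $(n,\rho_1)$ ends after two rounds, both conclusive. Game $(n,\rho_2)$ has also had two conclusive rounds, but still has two players. By (6),
$$\tau^*(\rho_1)=2-n<\tau^*(\rho_2).$$
So the inequality $\tau^*(\rho_1)\le\tau^*(\rho_2)$, which always holds, is strict with positive probability. The two laws therefore differ. ∎

### 4.3 ... of Theorem 2.1

Let $M\ge2$ and $n:=\log^*M$, so that $M=\widetilde E_n(x)$ for some $x\in[0,1)$. Lemma 5.1(b) and the inequality $e^y\ge ey$ give
$$L_n(M)\le4,\qquad L_{n-z}(M)\ge\widetilde E_z(0)\ge e^{z-1}\quad\text{for }z=1,\ldots,n.$$

**Upper tail.** By (3), Jensen's inequality and induction, $\mathbb EN_M^{(n)}\le L_n(M)\le4$. Also $\mathbb E(K(a)-1)\le(a-1)/2$ for all $a\in\mathbb N$. Hence, for $z\in\mathbb N$,
$$\mathbb P\{T(M)>n+z\}\le\mathbb E\big(N_M^{(n+z)}-1\big)\le4\cdot2^{-z}.$$

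**Lower tail.** For $1\le z\le n$, put $\rho:=L_{n-z}(M)>1$, so that $E_{n-z}(\rho)=M$. On $C_0(\rho)$ we have $T_0^{[n-z]}(\rho)=T_0^{[0]}(\rho)\ge0$. Therefore, by (5),
$$\mathbb P\{T_0(M)<n-z\}\le\frac{28}{\sqrt\rho}\le28\,e^{-(z-1)/2}.$$
For $z>n$ this probability is zero.

Since $T_0\le T$, both tails of $\tau(M)-\log^*M$ decay exponentially, uniformly in $M$. This proves boundedness in every $L^r$.

**Non-convergence.** Suppose that $\tau(M)-\log^*M\xrightarrow{d}Z$. Fix $\rho>1$ and put $M_n:=[E_n(\rho)]$. Both $\tau(M_n)-\log^*M_n$ and $\tau(M_n)-n$ are tight. So the integers $\log^*M_n-n$ are bounded, and they equal some constant $c$ along a subsequence. It follows that $\tau^*(\rho)\overset d=Z+c$.

This leaves only countably many possible laws for the variables $\tau^*(\rho)$, $\rho>1$, contradicting Theorem 2.2(c). ∎

### 4.4 ... of Theorem 2.3

For $n,j\in\mathbb N$, put
$$\sigma_j^{[n]}:=L_n\big(\min\{M:K^{(0)}\circ\ldots\circ K^{(1-n)}(M)\ge j\}\big).$$
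The sequence $(\sigma_j^{[n]})_j$ has the same law as $(L_n(S_j^{(n)}))_j$, and for $\rho>1$,
$$\sigma_j^{[n]}\le\rho\iff Y_0^{[n]}(\rho)\ge j.$$
By Lemma 4.2, almost surely and for all rational $q>1$, the sequence $Y_0^{[n]}(q)$ is eventually constant in $n$. Its limit $N^*(q)$ is nondecreasing in $q$. Define
$$S_j^*:=\inf\{q\in\mathbb Q\cap(1,\infty):N^*(q)\ge j\}.$$
For rational $q>1$, we have $\sigma_j^{[n]}\le q$ eventually if $q>S_j^*$, and $\sigma_j^{[n]}>q$ eventually if $q<S_j^*$. Hence $\sigma_j^{[n]}\to S_j^*$ a.s. Clearly $1=S_1^*\le S_2^*\le\ldots$.

On $C_0(q)$ we have $N^*(q)\ge Y_1^{[0]}(q)=K^{(1)}([q])$. Since $K(M)\to\infty$ a.s. by the Borel–Cantelli lemma,
$$\mathbb P\{S_j^*\le q\}\ge\mathbb P\{K([q])\ge j\}-28/\sqrt q\ \to\ 1\quad\text{as }q\to\infty.$$
So $S_j^*$ is a.s. finite.

Finally, let $\nu$ be the sequence of record times of round $n+1$. It is independent of $(S_j^{(n)})_j$, and
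$$L_{n+1}(S_j^{(n+1)})=L_1\big(L_n(S^{(n)}_{\nu(j)})\big).$$
Conditioning on the values of $\nu(1),\ldots,\nu(m)$ and letting $n\to\infty$ gives the fixed-point equation for the first $m$ coordinates, for every $m$. ∎

### 4.5 ... of Theorem 3.1

From $\mathbb Es^{K(M)}=s(s+1)\cdots(s+M-1)/M!$ we get $\mathbb P\{K(M)=k\}=c(M,k)/M!$. Thus (1) is the law of $K(M)$ given $K(M)<M$, which is the law of a conclusive step of the election. As observed in [1], this yields $X_1(M)\overset d=T_0(M)$. The first assertion is now Theorem 2.1.

For $n\ge2$, put $\rho_n:=L_n(\widetilde E_n(z))$, so that $\rho_n\to f(z)>1$. By Theorem 2.2(a),
$$d_{TV}\big(X_1([\widetilde E_n(z)])-n,\ T_0^*(\rho_n)\big)\le\frac{28}{\sqrt{\widetilde E_n(z)}}\to0.$$
By Theorem 2.2(b), $T_0^*(\rho_n)\to T_0^*(f(z))$ in probability. This proves the convergence. The properties of the limits follow from Theorem 2.2(c) and the strict monotonicity of $f$. ∎

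## 5 Appendix: iterated exponentials

**Lemma 5.1.**

*(a) If $1<\rho_1<\rho_2$, then $E_n(\rho_2)/E_n(\rho_1)\to\infty$. In particular, $E_n(\rho)\to\infty$ for every $\rho>1$.*

*(b) For $x\ge0$ and $n\in\mathbb N$, we have $x\le L_n(\widetilde E_n(x))\le x+3$.*

*(c) The limit $f(z)$ exists in $(1,\infty)$ for every $z\in\mathbb R$, and $f$ is strictly increasing.*

*Proof.* (a) The function $E_1$ maps $[\rho_1,\infty)$ into itself, and its derivative there is at least $e^{\rho_1-1}>1$. Hence $d_n:=E_n(\rho_2)-E_n(\rho_1)\to\infty$, and $E_{n+1}(\rho_2)/E_{n+1}(\rho_1)=e^{d_n}\to\infty$.

(b) If $y\ge0$ and $e^y\le u\le e^y+3$, then $u\le4e^y$, and so
$$y\le L_1(u)\le y+1+\log4\le y+3.$$
Apply this $n$ times, starting from $u=\widetilde E_n(x)$.

(c) For $n\ge2$,
$$L_{n+1}(\widetilde E_{n+1}(z))=L_n(\widetilde E_n(z)+1)>L_n(\widetilde E_n(z))>1.$$
By (b), this increasing sequence is bounded by $\max(z,0)+3$. So $f(z)$ exists and exceeds $1$.

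By its definition, $f$ is nondecreasing and satisfies $f\circ\widetilde E_n=E_n\circ f$. Suppose that $f(z_1)=f(z_2)$ with $z_1<z_2$. Then $f(\widetilde E_n(z_1))=f(\widetilde E_n(z_2))$, and (b) gives $\widetilde E_n(z_2)-\widetilde E_n(z_1)\le3$ for all $n\in\mathbb N$. This is impossible, because from $n=2$ on the difference grows at least by the factor $e$ in each step. ∎
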